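\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\setcounter{section}{-1}

\centerline{{\bf AN $\aleph_0$-CATEGORICAL DIGRAPH WHOSE POLYMORPHISMS}}
\centerline{{\bf MAP TO THE PROJECTIONS, BUT NOT CONTINUOUSLY}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}\footnote{{\em Key words:} $\aleph_0$-categorical structures,
polymorphism clones, projective homomorphisms, identities}
We construct an $\aleph_0$-categorical digraph whose polymorphism clone
has a homomorphism to the clone of projections, but has no continuous one.
This answers a question of Bodirsky, Pinsker and Pongr\'acz.

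\bigskip

\section{Introduction}

Continuous homomorphisms from a polymorphism clone to the clone of
projections are a basic source of hardness in infinite-domain constraint
satisfaction \cite{birk}.
In 2014 Bodirsky, Pinsker and Pongr\'acz asked whether continuity matters
here \cite{bpp}: if the polymorphism clone of an $\aleph_0$-categorical
structure has a homomorphism to the projections, must it have a continuous one?
To our knowledge the question has remained open.
We answer it in the negative (Theorem \ref{main}).
The counterexample has a single binary relation and is a model-complete core.
The construction also shows that there is no weakest non-trivial system of
identities for finite algebras.

\bigskip

All structures below are relational and at most countable.
A $k$-ary {\em polymorphism} ($k\ge 1$) of a structure $B$ is a homomorphism
$B^k\to B$.
The polymorphisms include the projections $\pr^k_i$ and are closed under
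composition, so they form a {\em clone} $\Pol(B)$.
If $B$ has sorts $B_n$, then a polymorphism is a family of maps
$\phi_n:B_n^k\to B_n$ which together preserve the relations.
The operations of each arity carry the topology of pointwise convergence.
An $\aleph_0$-categorical structure is a {\em model-complete core} if on every
finite set each of its endomorphisms agrees with an automorphism.

A {\em clone homomorphism} is a map preserving arities, projections and
composition.
It is {\em projective} if its target is the clone of projections on a
two-element set.
We view a projective homomorphism as a function $\xi$ which selects a place
$\xi(f)\in\{1,\dots,k\}$ of every $k$-ary operation $f$, so that
\begin{equation}\label{hom}
\xi(\pr^k_i)=i,\qquad \xi(f(g_1,\dots,g_k))=\xi(g_{\xi(f)}).
\end{equation}
In particular $\xi(f)$ does not change when unary operations are applied to
the value or to the arguments of $f$.
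The homomorphism is continuous if it is locally constant in each arity.

A finite system of (possibly nested) identities is {\em satisfied} in a clone
if its symbols can be interpreted there so that the identities hold.
It is {\em trivial} if it is satisfied in the clone of projections.
Each instance of (\ref{hom}) mentions finitely many operations.
So by Tychonoff's theorem a clone has a projective homomorphism if and only if
all its finitely generated subclones have one, and if and only if it satisfies
only trivial systems.
The continuous version has a model-theoretic meaning.
By \cite{birk}, for an $\aleph_0$-categorical $B$ the clone $\Pol(B)$ has a
continuous projective homomorphism if and only if $B$ interprets every finite
structure by primitive positive formulas without parameters.
Thus the question of \cite{bpp} asks whether identities alone decide the
existence of these interpretations.

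\bigskip

It is shown in \cite{bpp} that the answer is positive for closed clones of
canonical functions over a structure homogeneous in a finite language.
That paper also gives an $\aleph_0$-categorical structure with a discontinuous
projective homomorphism, but this structure has continuous ones as well.
Barto and Pinsker \cite{bapi} proved that for model-complete cores continuity
is irrelevant if one may name finitely many constants.

The closest negative results concern {\em minion homomorphisms}, which preserve
only identities of height one.
An $\aleph_0$-categorical structure with a minion homomorphism to the
projections, but without a uniformly continuous one, was constructed in
\cite{height}, and one in a finite language in \cite{monsters}.
Examples of that kind cannot serve our purpose: by \cite{bapi} and
\cite{wonder}, a model-complete core without a uniformly continuous minion
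homomorphism to the projections satisfies a non-trivial identity.

Our method is the one by which Ivanov \cite{iva} obtained a one-sorted
$\aleph_0$-categorical theory which is not G-compact.
One first finds a many-sorted structure in which some property holds on any
finite set of sorts, but with witnesses of unbounded size.
Then one places the $n$-th sort generically on the $n$-tuples of a single set.
A finite set sees only finitely many sorts, so the result is
$\aleph_0$-categorical.
In \cite{iva} the unbounded quantity is the diameter of a Lascar strong type.
Here it is the number of symbols in a non-trivial system of identities.

Coding by tuples of growing length goes back to an example of Cherlin and
Hrushovski (see \cite{lascar}, \cite{evhe}), where the group $\F_2^{\omega}$
used below also appears.
It was applied to identities in \cite{height} and \cite{bbkmp}.
The reduction to a finite language follows an idea of Hrushovski
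(see \cite[Section 7.4]{hodges}, \cite{monsters}), which we carry out with
Henson's tournaments \cite{henson}.
The main new ingredient is the many-sorted structure.
It is elementary and is described in Section 1.
In Section 2 we build the digraph from it.

\section{Finite sorts}

In this section we find a structure with infinitely many four-element sorts
whose clone has projective homomorphisms, all of them discontinuous.

We regard $\omega$ as a vector space over $\F_2$, where the sum $l\oplus m$ is
the digitwise sum of binary expansions.
The numbers below $2^r$ form a subspace of dimension $r$.
For $n\ge 1$ let $A_n$ be a copy of $\F_2\times\{0,1\}$.
We write its elements as $a=(\kappa a,\tau a)$.
Let $A$ be the structure with sorts $A_n$ and the following relations:
\begin{itemize}
\item $O_n\subseteq A_n^3$ holds of $(a,b,c)$ if $\kappa a=\kappa b=\kappa c$
and exactly one of $\tau a,\tau b,\tau c$ equals $1$;
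\item $N_n\subseteq A_n^2$ holds of $(a,b)$ if $\kappa a\ne\kappa b$;
\item for $l\ne m$, $S_{l,m}\subseteq A_l\times A_m\times A_{l\oplus m}$ holds
of $(a,b,c)$ if $\kappa a+\kappa b=\kappa c$.
\end{itemize}
Put $\cA=\Pol(A)$.
For $r\ge 1$ let $\cA_r$ be the clone of restrictions of operations of $\cA$
to the sorts $A_n$ with $n<2^r$.

For $\phi\in\cA$ define $\gamma_\phi:\omega\to\F_2$ by $\gamma_\phi(0)=0$ and
$$
\gamma_\phi(n)=\kappa\,\phi_n((0,0),\dots,(0,0)),\qquad n\ge 1.
$$
Since $\phi$ preserves the relations $S_{l,m}$, the map $\gamma_\phi$ is a
linear functional.
The equivalence relation $\kappa a=\kappa b$ on $A_n$ is defined by the formula
$\exists c\,(N_n(a,c)\wedge N_n(b,c))$, so $\phi_n$ preserves it.

Let $Z_n=\{a\in A_n:\kappa a=0\}$.
We claim that
\begin{equation}\label{zero}
\mbox{if $\gamma_\phi(n)=0$, then $\phi_n$ acts on $Z_n$ as a projection.}
\end{equation}
Indeed, $\phi_n$ maps $Z_n^k$ into $Z_n$, where $k$ is the arity.
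Identifying $Z_n$ with $\{0,1\}$, we may view it as a $\{0,1\}$-valued function
on subsets of $\{1,\dots,k\}$.
By $O_n$, it takes the value $1$ on exactly one part of every partition into
three possibly empty parts.
So it is a finitely additive $\{0,1\}$-valued probability measure, and is
concentrated at a point.

For a linear functional $\gamma:\omega\to\F_2$ define $s_\gamma$ on $A_n$ by
$$
s_\gamma(a)=(\kappa a+\gamma(n),\tau a).
$$
Then $s_\gamma\in\cA$ and $s_\gamma^2$ is the identity.
Every unary $\phi\in\cA$ has this form.
Indeed, $N_n$ gives $\kappa\phi_n(a)=\kappa a+\gamma_\phi(n)$, and $O_n$ applied
to the triples $((i,1),(i,0),(i,0))$ gives $\tau\phi_n(a)=\tau a$.

\begin{prop}\label{finite}
{\rm (a)} The clone $\cA_r$ has no projective homomorphism, but each of its
subclones generated by fewer than $r$ operations has one.

{\rm (b)} The clone $\cA$ has a projective homomorphism, but no continuous one.
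\end{prop}

{\em Proof.}
(a) Take $\phi^1,\dots,\phi^m\in\cA$ with $m<r$.
The $m$ functionals $\gamma_{\phi^i}$ have a common zero $n$ with $0<n<2^r$.
By (\ref{zero}) all $\phi^i$ act on $Z_n$ as projections.
So restriction to $Z_n$ is a projective homomorphism of the subclone of $\cA_r$
which they generate.

Now we define an operation $f(x_1,x_2,x_3,\bar y)$, where $\bar y$ consists of
variables $y_{n,i}$ for $0<n<2^r$ and $i\in\F_2$.
For arguments from $A_n$ let $i=\kappa x_1+\kappa x_2+\kappa x_3$ and put
$$
f_n(x_1,x_2,x_3,\bar y)=
\begin{cases}
(i,\tau y_{n,i}) & \mbox{if } n<2^r,\\
(i,\tau x_1) & \mbox{if } n\ge 2^r.
\end{cases}
$$
The formula for the first coordinate shows that $f$ preserves all $N_n$ and
$S_{l,m}$.
When $f_n$ is applied to triples from $O_n$, the three evaluations give the
same $i$, so their second coordinates are copied from the same argument.
Hence $f$ preserves $O_n$, and $f\in\cA$.

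For a linear functional $\gamma$ let $\bar y^\gamma$ be obtained from $\bar y$
by interchanging $y_{n,0}$ and $y_{n,1}$ for all $n$ with $\gamma(n)=1$.
The following identities hold in $\cA_r$:
\begin{align}
f(x_2,x_3,x_1,\bar y)&=f(x_1,x_2,x_3,\bar y),\label{one}\\
f(s_\gamma(x_1),x_2,x_3,\bar y^\gamma)&=s_\gamma(f(x_1,x_2,x_3,\bar y)).
\label{two}
\end{align}
The first is clear.
On $A_n$ both sides of the second equal $(i+\gamma(n),\tau y_{n,i})$, since the
place $(n,i+\gamma(n))$ of $\bar y^\gamma$ is occupied by $y_{n,i}$.

By (\ref{one}), a projective homomorphism of $\cA_r$ cannot select one of the
first three places of $f$.
It cannot select a place $(n,i)$ either, by (\ref{two}) for any $\gamma$ with
$\gamma(n)=1$.
So it does not exist.

(b) A subclone of $\cA$ generated by $m$ operations maps onto a subclone of
$\cA_{m+1}$ generated by $m$ operations.
By (a) it has a projective homomorphism.
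Hence so does $\cA$.

Suppose that $\xi$ is a continuous projective homomorphism of $\cA$.
The binary operations of $\cA$ form a compact space.
So there is $r$ such that, for binary $\phi$, the value $\xi(\phi)$ depends only
on the image of $\phi$ in $\cA_r$.
The same then holds in every arity, because $\xi(\phi)=i$ exactly when $\xi$
selects $y$ in the binary operation $\phi(x,\dots,x,y,x,\dots,x)$ with $y$ in
the $i$-th place.
Thus $\xi$ induces a projective homomorphism of $\cA_r$, contradicting (a).
$\square$

\bigskip

The clone $\cA_r$ acts faithfully on the finite set $\prod_{0<n<2^r}A_n$.
It satisfies a non-trivial system of identities, but none with fewer than $r$
symbols.
Therefore {\em no non-trivial system is satisfied by the term operations of all
finite algebras which satisfy some non-trivial system}.
For idempotent algebras such a system does exist, by Siggers \cite{siggers} in
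the finite case and by Ol\v{s}\'ak \cite{olsak} in general.
For arbitrary algebras compare \cite{taylor}.

\section{The main example}

We use Fra\"{\i}ss\'e's theorem in the following form
(see \cite[Chapter 7]{hodges}).
Let $K$ be a class of finite structures in a countable relational language,
closed under isomorphism and substructures, with the joint embedding and
amalgamation properties.
Assume that $K$ has a positive finite number of isomorphism types of each size.
Then up to isomorphism there is a unique countable homogeneous structure $M$
with age $K$, and it is $\aleph_0$-categorical.
Every countable structure whose age is contained in $K$ embeds into $M$.
Every $K$-extension of a finite substructure $X\subset M$ embeds into $M$
over $X$.

A {\em digraph} is a set with an irreflexive antisymmetric relation $\to$.
Note that a homomorphism from a tournament to a digraph is an embedding.
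An {\em $n$-chain} is a tuple $(u_1,\dots,u_n)$ with $u_i\to u_j$ for all $i<j$.

For $p\ge 6$ let $H_p$ be the following tournament on $\{0,\dots,p\}$, taken
from \cite{henson}.
It has the arcs $i+1\to i$ and $p\to 0$, and every other pair is directed from
the smaller number to the larger.

\begin{lem}\label{tour}
Every vertex of $H_p$ lies on a directed triangle.
If $\theta:H_p\to H_q$ is an embedding, then $p=q$ and $\theta$ is the identity.
\end{lem}

{\em Proof.}
The directed triangles of $H_p$ are the sets $\{i,i+1,i+2\}$ and the sets
$\{0,i,p\}$ with $2\le i\le p-2$.
This gives the first statement.
It also shows that the pair $\{0,p\}$ lies in $p-3\ge 3$ directed triangles,
while any other pair lies in at most two.
Hence $\theta(0)=0$ and $\theta(p)=q$.

Suppose that $\theta$ fixes $0,\dots,i$, where $i<p$.
Then $\theta(i+1)>i$ and $\theta(i+1)\to i$.
So either $\theta(i+1)=i+1$, or $i=0$ and $\theta(1)=q$.
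The latter is excluded by injectivity.
By induction $\theta$ fixes every vertex, and $q=\theta(p)=p$.
$\square$

\bigskip

A {\em coloured digraph} is a digraph in which, for each $n\ge 1$, every
$n$-chain has a {\em colour} from $A_n$.
We treat it as a relational structure with one $n$-ary symbol for each element
of $A_n$.

Let $R_1,R_2,\dots$ list the relations of $A$ together with the equality
relations of all its sorts.
If $R_j\subseteq A_{n_1}\times\dots\times A_{n_t}$, put
$\ell_j=n_1+\dots+n_t$.
An $\ell_j$-chain splits into consecutive {\em blocks} of lengths
$n_1,\dots,n_t$.
We call the chain {\em $j$-correct} if the colours of these blocks form a tuple
from $R_j$.
Choose numbers $6<p_1<p_2<\dots$ with $p_j\ge 2\ell_j$.
Then
$$
\bar e_j=(0,2,4,\dots,2\ell_j-2)
$$
is an $\ell_j$-chain of $H_{p_j}$.
Let $K$ be the class of finite coloured digraphs $X$ such that
\begin{quote}
(K1) the tournament $H_6$ does not embed into $X$;

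(K2) for each $j\ge 1$, every embedding of the tournament $H_{p_j}$ into $X$
takes $\bar e_j$ to a $j$-correct chain.
\end{quote}

The class $K$ is closed under substructures.
It contains every finite transitive tournament with an arbitrary colouring.
An $m$-element structure uses only colours from $A_1,\dots,A_m$, so there are
finitely many isomorphism types of each size.

To amalgamate $X_1,X_2\in K$ over a possibly empty common substructure
$X_1\cap X_2$, take $X_1\cup X_2$ with no further arcs.
Every tournament in the union lies in $X_1$ or in $X_2$.
So all chains are already coloured, and (K1) and (K2) hold.

Let $M$ be the countable homogeneous structure with age $K$.
{\em Our example $B$ is the underlying digraph of $M$.}
As a reduct of $M$ it is $\aleph_0$-categorical.
The next two lemmas show that polymorphisms of $B$ act on the colours, although
the colours are not in its language.

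\begin{lem}\label{correct}
An $\ell_j$-chain $\bar u$ of $M$ is $j$-correct if and only if some
homomorphism $H_{p_j}\to B$ takes $\bar e_j$ to $\bar u$.
\end{lem}

{\em Proof.}
The condition is sufficient by (K2).
Assume that $\bar u$ is $j$-correct.
Colour the subchains of $\bar e_j$ as the corresponding subchains of $\bar u$,
and the other chains of $H_{p_j}$ arbitrarily.
By Lemma \ref{tour}, the only embedding of any $H_p$ into $H_{p_j}$ is the
identity map of $H_{p_j}$.
So this coloured digraph belongs to $K$, and it embeds into $M$ with
$\bar e_j$ going to $\bar u$.
$\square$

\bigskip

Operations are applied to tuples componentwise.
Clearly polymorphisms of $B$ take $n$-chains to $n$-chains.

\begin{lem}\label{down}
Let $f\in\Pol(B)$ be $k$-ary and let $\bar a^1,\dots,\bar a^k$ be $n$-chains.
The colour of $f(\bar a^1,\dots,\bar a^k)$ depends only on $f$ and on the
colours of $\bar a^1,\dots,\bar a^k$.
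The resulting maps $A_n^k\to A_n$ form an operation $\pi(f)\in\cA$, and
$\pi:\Pol(B)\to\cA$ is a clone homomorphism.
\end{lem}

{\em Proof.}
If $h_1,\dots,h_k:H_{p_j}\to B$ are homomorphisms, then so is
$f(h_1,\dots,h_k)$.
By Lemma \ref{correct}, $f$ therefore preserves the set of $j$-correct chains,
for every $j$.

Let $\bar a$ and $\bar b$ be $n$-chains of the same colour.
We claim that $M$ has an $n$-chain $\bar d$ of this colour such that
$\bar a\bar d$ and $\bar b\bar d$ are $2n$-chains.
Extend the substructure on $\bar a\bar b$ by a new chain $\bar d$, with arcs
from all old vertices to all new ones.
Give $\bar d$ the required colour and colour the other new chains arbitrarily.
No new vertex lies on a directed triangle, so by Lemma \ref{tour} none lies in
a copy of any $H_p$.
Thus the extension belongs to $K$, and the claim follows.

Now suppose that $\bar a^i$ and $\bar b^i$ have the same colour for each
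$i\le k$, and choose $\bar d^i$ by the claim.
If $R_j$ is the equality relation of $A_n$, then all chains $\bar a^i\bar d^i$
and $\bar b^i\bar d^i$ are $j$-correct.
Hence both $f(\bar a^1,\dots,\bar a^k)$ and $f(\bar b^1,\dots,\bar b^k)$ have
the colour of $f(\bar d^1,\dots,\bar d^k)$.
Every colour occurs in $M$, so $\pi(f)$ is well defined.

Every tuple from a relation $R_j$ is the tuple of block colours of some
$\ell_j$-chain of $M$.
Since $f$ preserves $j$-correct chains, $\pi(f)$ preserves $R_j$.
It is immediate from the definition that $\pi$ respects projections and
composition.
$\square$

\bigskip

We next go in the opposite direction.
For a $k$-ary $\phi\in\cA$ define a coloured digraph $M^\phi$ as follows.
Its underlying digraph is $B^k$, so $a\to b$ means that $a_i\to b_i$ for all
$i\le k$.
The $k$ projections of an $n$-chain of $B^k$ are $n$-chains of $M$.
If their colours are $c_1,\dots,c_k$, we give the chain the colour
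$\phi_n(c_1,\dots,c_k)$.

An embedding of $H_p$ into $B^k$ projects to $k$ embeddings into $B$.
So $M^\phi$ satisfies (K1), and it satisfies (K2) because $\phi$ preserves each
$R_j$.
Consequently $M^\phi$ embeds into $M$.
We call any embedding $f:M^\phi\to M$ a {\em lift} of $\phi$.
It is a polymorphism of $B$ with $\pi(f)=\phi$.
Lifts have two further properties.

\smallskip

(L1) {\em If $f$ lifts a $k$-ary $\phi$ and $g_1,\dots,g_k$ lift $m$-ary
operations $\psi^1,\dots,\psi^k$, then $f(g_1,\dots,g_k)$ lifts
$\phi(\psi^1,\dots,\psi^k)$.}
Indeed, each $g_i$ is an embedding of digraphs, hence so is
$(g_1,\dots,g_k):B^m\to B^k$, and so is its composition with $f$.
This composition has the right effect on colours since $\pi$ is a clone
homomorphism.

\smallskip

(L2) {\em If $f$ lifts $\phi$ and $\rho$ is a permutation of $\{1,\dots,k\}$,
then $f(x_{\rho(1)},\dots,x_{\rho(k)})$ lifts
$\phi(x_{\rho(1)},\dots,x_{\rho(k)})$.}
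The argument is the same, as a permutation of coordinates is an automorphism
of $B^k$.

\smallskip

The following lemma is the place where continuity is used.

\begin{lem}\label{up}
If $\Pol(B)$ has a continuous projective homomorphism, then so does $\cA$.
\end{lem}

{\em Proof.}
Let $\xi$ be a continuous projective homomorphism of $\Pol(B)$.
Let $f$ lift a $k$-ary $\phi\in\cA$.
Choose a finite $X\subset B^k$ such that $\xi$ is constant on the $k$-ary
polymorphisms agreeing with $f$ on $X$.

Let $\phi'\in\cA$ agree with $\phi$ on all $A_n$ with $n\le|X|$, and let $f'$ be
any lift of $\phi'$.
Then $M^\phi$ and $M^{\phi'}$ induce the same structure on $X$.
By homogeneity there is $\alpha\in\Aut(M)$ such that $\alpha f'$ agrees with $f$
on $X$.
Since $\alpha$ is a unary polymorphism of $B$, we get
$$
\xi(f')=\xi(\alpha f')=\xi(f).
$$
In particular, taking $\phi'=\phi$, we may define $\eta(\phi)$ as the common
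value of $\xi$ on the lifts of $\phi$.
The same equality shows that $\eta$ is locally constant.
By (L1),
\begin{equation}\label{comp}
\eta(\phi(\psi^1,\dots,\psi^k))=\eta(\psi^{\eta(\phi)}).
\end{equation}

It remains to consider projections; this needs an argument, because lifts are
injective.
Fix $k$ and put $\sigma(i)=\eta(\pr^k_i)$.
By (L2) we have $\sigma(\rho(i))=\rho(\sigma(i))$ for every permutation $\rho$.
So $\sigma$ maps $\{1,\dots,k\}$ onto itself and is a bijection.
Applying (\ref{comp}) to $\pr^k_i=\pr^k_i(\pr^k_1,\dots,\pr^k_k)$ gives
$\sigma(i)=\sigma(\sigma(i))$.
Hence $\sigma$ is the identity, and $\eta$ satisfies (\ref{hom}).
$\square$

\begin{thm}\label{main}
The digraph $B$ is an $\aleph_0$-categorical model-complete core.
The clone $\Pol(B)$ has a projective homomorphism, but no continuous one.
Thus the polymorphisms of $B$ satisfy no non-trivial system of identities,
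although $B$ does not interpret all finite structures primitively positively.
\end{thm}

{\em Proof.}
By Proposition \ref{finite}(b) the clone $\cA$ has a projective homomorphism.
Its composition with $\pi$ is a projective homomorphism of $\Pol(B)$.
By the same proposition and Lemma \ref{up}, $\Pol(B)$ has no continuous one.
The last sentence of the theorem follows from the facts recalled in the
Introduction.

To see that $B$ is a model-complete core, let $g$ be an endomorphism of $B$.
We first show that $g$ is an embedding.
Let $x,y$ be distinct vertices not joined by an arc.
Any colouring of a directed path with two arcs belongs to $K$.
So there is $z$ with $x\to z\to y$, and antisymmetry gives $g(x)\ne g(y)$.
Any colouring of $H_6$ with one arc deleted also belongs to $K$.
So $B$ contains a copy of this digraph in which the missing arc is $(x,y)$.
If $g(x)\to g(y)$, then $g$ takes this copy to a copy of $H_6$, contradicting
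(K1).
By symmetry $g(y)\to g(x)$ fails too.

We have seen in Section 1 that the unary operation $s=\pi(g)$ is an involution.
As $g$ is an embedding of digraphs, it is a lift of $s$.
The structure $M^s$ is $M$ with the colours renamed by $s$.
It is homogeneous, and its age is $K$ because $s$ maps each $R_j$ onto itself.
Hence there is an isomorphism $\beta:M^s\to M$, and $\beta\in\Aut(B)$.
Now $g\beta^{-1}$ embeds $M$ into $M$, so on every finite set it agrees with an
automorphism of $M$.
Therefore on every finite set $g$ agrees with an automorphism of $B$.
$\square$

\bigskip

By \cite{bapi}, a model-complete core with a projective homomorphism acquires a
continuous one after naming finitely many constants.
In our example a single constant is enough.
Let $a$ and $b$ be vertices of colours $(0,0)$ and $(0,1)$.
If $f(a,\dots,a)=a$, then $\gamma_{\pi(f)}(1)=0$.
By (\ref{zero}), $\pi(f)$ acts on $Z_1$ as a projection, which is determined by
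the values of $f$ on tuples from $\{a,b\}$.
This is a continuous projective homomorphism of $\Pol(B,a)$.

Finally, automorphisms of $B$ preserve the $\tau$-coordinates of colours, and
these can be prescribed freely on the subchains of an $n$-chain.
So $\Aut(B)$ has at least $2^{2^n-1}$ orbits on $n$-tuples, and $B$ is not a
reduct of a structure homogeneous in a finite relational language.
We do not know whether the question of \cite{bpp} has a positive answer for
such reducts.

\end{document}
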